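\documentclass[12pt]{amsart}
\usepackage[margin=1.05in]{geometry}
\usepackage{amssymb,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem*{theoremnonumber}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{notations}[theorem]{Notations}
\newtheorem{reminders}[theorem]{Reminders}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}
\setlist[enumerate]{label=\textup{(\alph*)},leftmargin=2.2em}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\dd}{\mathrm d}
\newcommand{\red}{\mathrm{red}}
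\newcommand{\cl}{\mathrm{cl}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\MF}{\mathrm{MF}^{\infty}}
\newcommand{\Cat}{\mathsf{Cat}}
\newcommand{\Or}{\mathsf{Or}}
\DeclareMathOperator{\mf}{mf}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\dCrit}{dCrit}
\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\IndCoh}{IndCoh}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator*{\colim}{colim}

\title{Gluing matrix factorizations by stabilizing critical charts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

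\begin{abstract}
Let $X$ be a $(-1)$-shifted symplectic derived Deligne--Mumford stack.
Hennion, Holstein and Robalo proved that, given orientation data, the
categories of matrix factorizations of the Darboux models of $X$ glue, up to
isotopy, to a crystal of $2$-periodic dg-categories.

We give a short proof which does not use their contractibility theorem for the
Darboux stack. By solving linear equations, we show that any classical critical
chart embeds into the infinite stabilization of any other in a homotopically
unique way. Kn\"orrer periodicity then performs the gluing. The argument depends
only on the d-critical structure of $X$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $X$ be a $(-1)$-shifted symplectic derived Deligne--Mumford stack. The
Darboux theorem of Brav--Bussi--Joyce \cite{BBJ} presents $X$ locally as the
derived critical locus of a function $f$ on a smooth formal scheme $U$. Two
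things are needed to turn an invariant of the pairs $(U,f)$ into an invariant
of~$X$:
\begin{enumerate}[label=(\arabic*)]
\item a formula for the effect of adding a non-degenerate quadratic form to $f$;
\item a guarantee that any two presentations are related by such additions, in
an essentially unique way.
\end{enumerate}
For vanishing cycles, (2) reduces to a cocycle condition, which is checked by
hand in \cite{BBDJS}. For the dg-categories of matrix factorizations
$\MF(U,f)$, all higher coherences matter. Hennion, Holstein and Robalo obtain
(2) up to $\A^1$-isotopy in \cite{HHR1}, from a moduli stack of derived Darboux
presentations acted on by flat quadratic bundles. In \cite{HHR2} they obtain (1)
from a coherent Thom--Sebastiani theorem on derived inf-schemes, and deduce the
gluing.

\subsection{In this paper}
We prove both steps directly, and recover the main theorem of \cite{HHR2}.

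\begin{theoremnonumber}[see Theorem \ref{main}]
Suppose that $X$ is equipped with the following orientation data:
\begin{itemize}
\item a locally constant function $X\to\Z/2$;
\item a square root of $K_X=\det\mathbb L_X$, which trivializes a class
$\beta_2\in H^2(X,\Z/2)$;
\item a spinorial theory, which trivializes a class $\beta_3\in H^3(X,\Z/2)$.
\end{itemize}
Then the categories $\MF(U,f)$ glue, up to isotopy, to a dualizable crystal of
$2$-periodic dg-categories on $X$. Orientation data form a $2$-gerbe over $X$,
and the gluing is canonically defined over this gerbe.
\end{theoremnonumber}

The simplification comes from two changes of setting. First, we keep only the
classical critical locus of a chart. Second, we let charts differ by arbitrary
quadratic bundles, without connections. Step (2) then becomes linear algebra. An
embedding of $(U,f)$ into the stabilized chart
$(V\times\widehat\A^{2m},\,g+\sum a_jb_j)$ consists of a map $\phi\colon U\to V$
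and of elements $a_j,b_j$ of the Jacobian ideal $I$ of $f$ with
\[
\textstyle\sum_j a_jb_j=f-\phi^*g .
\]
The right-hand side always lies in $I^2$. If some of the $a_j$ are fixed to be
the partial derivatives of $f$, this is a solvable \emph{linear} equation in the
corresponding $b_j$. After adding variables, every embedding deforms to one of
that form. So the space of embeddings is stably contractible.

Step (1) then needs only Kn\"orrer's functor, which tensors with a spinor bundle.
It is a strict dg-functor, and its coherences are those of the tensor product of
vector bundles. We need no Lagrangian fibrations, correspondences or
Thom--Sebastiani theorem, and no computation of a stack of Azumaya algebras.

\begin{remark}
In \cite{HHR2} a spinorial theory is described informally as a rule on Lagrangian
distributions. Formally, it trivializes an obstruction whose construction uses
\cite{HHR1}. We define it by the same rule, applied to charts
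(Definition \ref{deforientation}). Proposition \ref{comparison} shows that every
orientation datum in the formal sense of \cite{HHR2} gives one in ours, so that
our theorem contains theirs. That proposition takes only definitions from
\cite{HHR1,HHR2}. Whether the isotopies can be removed is a separate question,
which we do not address.
\end{remark}

\subsection{Acknowledgments}
The statement, the isotopic quotient, and the plan of combining a contractibility
theorem with Clifford algebras are due to Hennion, Holstein and Robalo.
Embeddings of classical charts and their quadratic normal bundles are due to
Joyce \cite[\S2.3]{Jo}. Propositions \ref{stabemb} and \ref{stable} are
homotopy-coherent versions of his local results. Stabilization by non-trivial
quadratic bundles is used in \cite{BJM,De,KKPS}. The homotopy in
Proposition \ref{stable} imitates the usual proof that $S^\infty$ is
contractible. Section \ref{secMF} adapts standard arguments
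\cite{Kn,BEH,Or,Dy,Pr,Te}, which we include because our charts are formal.

\subsection{Outline}
Section \ref{secsheaves} recalls the target of the gluing and proves a convexity
lemma. Section \ref{secMF} treats base change and Kn\"orrer periodicity, and
Section \ref{seccharts} assembles them into a functor on a category of charts.
In Section \ref{secgluing} we show that the category of charts is contractible,
describe the orientation data, and prove the theorem.

\subsection{Conventions and notations}
We work over $\C$ and fix $\sqrt{-1}$.

\begin{notations}\label{conv}\leavevmode
\begin{enumerate}
\item The letter $S$ denotes a connected affine derived scheme, \'etale over $X$.
It has a truncation $S^\cl$, a reduction $S_\red$ and a de Rham stack $S_\dR$.
A \emph{stack} is a hypercomplete sheaf of spaces on the small \'etale site of
$X$. Equivalences of stacks are detected on stalks.
\item We write $\Delta^n=\Spec\C[t_0,\dots,t_n]/(\sum t_j-1)$, and $\Delta[n]$
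for the standard simplicial set. Bars $|-|$ denote realizations and classifying
spaces. On presheaves they are applied objectwise and followed by stackification.
\item\label{fibres} If $\mathcal C\to G$ is a functor to an $\infty$-groupoid,
the fibres of $|\mathcal C|\to G$ are the classifying spaces of the fibres of
$\mathcal C\to G$. This holds because colimits of spaces are universal.
\item\label{gerbes} \'Etale cohomology with coefficients in $\mu_2=\Z/2$ is
unchanged by nilpotent thickenings and by products with $\Delta^n$. We therefore
identify $\mu_2$-torsors and $\mu_2$-gerbes on $S$, and their sections, with
those on any formal thickening of $S_\red\times\Delta^n$.
\end{enumerate}
\end{notations}

\subsection{Reminders on Darboux charts}

\begin{reminders}\label{charts}\leavevmode
\begin{enumerate}
\item A \emph{Darboux chart} on $S$ consists of a smooth formal scheme
$U=\Spf R$, a function $f$ vanishing on $U_\red$, and a symplectic equivalence
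$S\simeq\dCrit(U,f)$ under which $S_\red=U_\red$. Darboux charts exist locally
\cite[Thm.~5.18, Ex.~5.15]{BBJ} and restrict along \'etale maps. A \emph{chart}
is a triple $(U,f,S^\cl\cong\Crit f)$ which comes from a Darboux chart. Its
Jacobian ideal $I$ is an ideal of definition of $R$. We put
$U_n=U\times\Delta^n=\Spf R_n$ and write $I$ also for $IR_n$. The ring $R_n$ is
regular and of finite Krull dimension.

\item\label{coord} We only consider charts which admit \'etale coordinates
$x_1,\dots,x_d$. This does not change any stalk, and the other charts are reached
by descent. Since $U\to\A^d$ is formally \'etale, lifting a map to $U$ along a
formal thickening amounts to lifting the functions $x_j$. If the coordinates of
two lifts $\phi,\phi'$ differ by $v_1,\dots,v_d$, then
\begin{equation}\label{taylor}
\phi'^*f\equiv\phi^*f+\textstyle\sum_j\phi^*(\partial_jf)\,v_j
\pmod{(v_1,\dots,v_d)^2}.
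\end{equation}

\item\label{canonical} Put $K_U=\det\Omega_U|_{S_\red}$. The cotangent complex
of $S$ is the Hessian complex $T_U|_S\to\Omega_U|_S$, which gives
$\kappa_U\colon K_U^{\otimes2}\cong K_X|_{S_\red}$. At a $\C$-point $x$, the
radical of $\Hess f$ is $T_xS^\cl$. The discriminant of $\Hess f$ on
$T_xU/T_xS^\cl$ thus identifies $K_U^{\otimes 2}|_x$ with
$(\det T_x^*S^\cl)^{\otimes2}$. The isomorphism $\kappa_U|_x$ is the composite of
this identification with an isomorphism
$(\det T_x^*S^\cl)^{\otimes2}\cong K_X|_x$ which is independent of the chart
\cite[Thm.~2.28]{Jo}, \cite[Thm.~6.6]{BBJ}. This is a statement about the Hessian
complex alone, so it applies equally to formal charts.
\end{enumerate}
\end{reminders}

The next lemma says that $X$ has a d-critical structure \cite[Thm.~6.6]{BBJ}. We
recall why it holds for formal charts.

\begin{lemma}\label{Isquare}
Let $(U,f)$ and $(V,g)$ be charts on $S$. If $\phi\colon U_n\to V$ extends the
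projection $S^\cl\times\Delta^n\to S^\cl$, then $f-\phi^*g\in I^2$.
\end{lemma}

\begin{proof}
By \eqref{taylor}, the class of $\phi^*g$ modulo $I^2$ does not depend on $\phi$.
So we may take $n=0$. Let $\mathrm P(Y/B)$ be the fibre of
$\dd\colon\Gamma(\cO_Y)\to\Gamma(\mathbb L_{Y/B})$, which is the derived de Rham
complex modulo the second step of the Hodge filtration. In the Koszul model
$R[\xi_1,\dots,\xi_d]$ of $\dCrit(f)$, the class
$\lambda_f=(f,\sum\xi_j\dd x_j)\in H^0\mathrm P(S/\C)$ is a primitive of the
symplectic form. Two primitives differ by an element of $H^0$ of the
Hodge-completed derived de Rham complex, which is $\C$ by \cite{Bh}. As $f$ and
$g$ vanish on $S_\red$, we get $\lambda_f=\lambda_g$. The image of $\lambda_f$ in
$H^0\mathrm P(S^\cl/U)=R/I^2$ is $f$. The image of $\lambda_g$, computed through
$\mathrm P(S^\cl/V)$, is $\phi^*g$.
\end{proof}

\section{Sheaves of categories and isotopies}\label{secsheaves}

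We first recall the stack in which the gluing takes place.

\begin{definition}[{\cite[\S2.2, \S5.1]{HHR2}}]
Let $\beta$ have degree $2$. A \emph{crystal} on a prestack $Y$ is a family of
dualizable presentable $\cO(T)[\beta^{\pm1}]$-linear categories, indexed by the
affine derived schemes $T\to Y$ of finite presentation over $\C$ and compatible
with base change. Let $\Cat_n(S)$ be the space of crystals on
$S_\dR\times\Delta^n$ which are equivalent to a pullback from $S_\dR$. The stack
of \emph{crystals up to isotopy} is
$\Cat_X^{\A^1}=|\Cat_\bullet|$.\footnote{In \cite{HHR2} the colimit is formed on
a larger site and then restricted. Our stack maps canonically to that one, so our
gluing gives a section of it.}
\end{definition}

All our isotopies come from the following lemma. An \emph{affine space} over a
ring means a torsor under a module. In particular it is non-empty.

\begin{lemma}[Convexity]\label{convex}
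Let $\pi\colon F\to G$ be a map of simplicial spaces. Assume one of the following:
\begin{enumerate}
\item every fibre of $F_n\to G_n$ is an affine space over $\cO(\Delta^n)$;
\item every such fibre is a non-empty groupoid, all of whose sets of morphisms
are affine spaces over $\cO(\Delta^n)$.
\end{enumerate}
Assume also that the simplicial operators preserve affine combinations. Then
$|F|\to|G|$ is an equivalence.
\end{lemma}

\begin{proof}
The simplicial space $G$ is a colimit of simplices, and colimits are universal.
So we may assume $G=\Delta[n]$. Then $\pi$ has a section $s$.

(a) An $m$-simplex $\alpha\colon[m]\to[1]$ of $\Delta[1]$ gives the function
$t=\sum_{\alpha(j)=1}t_j$ on $\Delta^m$. The formula
$(z,\alpha)\mapsto(1-t)z+t\,s\pi(z)$ is a simplicial homotopy from the identity
to $s\pi$.

(b) The section $s$ is essentially surjective in each degree, so $F$ is the
colimit of its \v Cech nerve. Each term $G\times_F\dots\times_FG\to G$ satisfies
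(a), and so has contractible realization.
\end{proof}

\section{Matrix factorizations}\label{secMF}

\subsection{Generators and base change}
Fix a chart $(U,f)$ on $S$. Let $\mf(R_n,f)$ be the $2$-periodic dg-category of
finitely generated projective $\Z/2$-graded $R_n$-modules $E$ with an odd
endomorphism $\delta$ such that $\delta^2=f$. Let $\cM(R_n,f)$ be its
$\infty$-category of dg-modules. Since $R_n$ has finite global dimension, the
mapping complexes of $\mf(R_n,f)$ are homotopically projective. Tensor products
with them need not be derived.

Differentiating $\delta^2=f$ by means of a connection on $E$ shows that each
$\partial_jf$ is null-homotopic on $E$. Hence $\cM(R_n,f)$ is supported on the
zero locus of $I$.

\begin{reminders}[{see \cite[\S3]{Pr}, \cite[\S2]{BRTV}}]\label{fold}
An \emph{$f$-complex} is a bounded complex $(P,d_P)$ of finitely generated
projective $R_n$-modules, with an operator $h$ of degree $-1$ such that $h^2=0$
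and $[d_P,h]=f$. It is a dg-module over the ring $R_n[\epsilon]$,
$d\epsilon=f$, of the derived zero locus of $f$. By truncating free resolutions,
one sees that $f$-complexes up to quasi-isomorphism model the bounded coherent
derived category of $R_n[\epsilon]$. The \emph{folding} $(P,d_P+h)$ is a matrix
factorization, and it is contractible if $P$ is acyclic. So folding is an exact
functor on that derived category. In particular every coherent sheaf on
$S_\red\times\Delta^n$ has a folding, because $f$ vanishes there.
\end{reminders}

\begin{lemma}\label{generators}
The foldings of coherent sheaves on $S_\red\times\Delta^n$ generate $\cM(R_n,f)$.
\end{lemma}

\begin{proof}
A matrix factorization $E$ is the folding of a two-term $f$-complex $P$. Let $K$
be the Koszul complex on $\partial_1f,\dots,\partial_df$. These functions are
null-homotopic on $E$, so $E$ is a retract of the folding of $P\otimes K$. The
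cohomology of $P\otimes K$ is killed by $I$. Therefore $P\otimes K$ is a finite
extension of shifts of coherent sheaves on $S_\red\times\Delta^n$.
\end{proof}

\begin{lemma}\label{basechange}
Let $R_n\to\widetilde R_m$ be the map induced by an \'etale morphism
$\widetilde S\to S$ and a simplicial operator $\Delta^m\to\Delta^n$. Then
$\widetilde R_m\otimes_{R_n}\cM(R_n,f)\to\cM(\widetilde R_m,f)$ is an equivalence.
\end{lemma}

\begin{proof}
Both rings lie under $R_0$, so by two-out-of-three we may assume $n=0$. The
functor is fully faithful, since mapping complexes commute with extension of
scalars. The map $R_0\to\widetilde R_m$ is flat, so the image contains the
foldings of all pullbacks of coherent sheaves along
$\widetilde S_\red\times\Delta^m\to S_\red$. For a smooth morphism of affine
schemes of finite type, such pullbacks generate the bounded coherent derived
category as a thick subcategory \cite[Prop.~7.5.7]{Ga1}. Now apply
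Lemma \ref{generators}.
\end{proof}

\begin{construction}\label{crystal}
For $T\to S_\dR\times\Delta^n$ affine, put
$U_T=U_n\times_{S_\dR\times\Delta^n}T$, using the map $U\to U_\dR=S_\dR$. Define
\[
\MF(U,f)_T=\QCoh(U_T)\otimes_{R_n}\cM(R_n,f).
\]
Coordinates give $U=S_\dR\times_{\A^d_\dR}\A^d$, and the map $T\to\A^d_\dR$ lifts
to $\A^d$. Hence $U_T\cong T\times\widehat\A^d$. It follows that $\MF(U,f)_T$
commutes with base change in $T$. It is also compactly generated, and so
dualizable. We have thus defined a crystal. By Lemma \ref{basechange} it is
compatible with changes of $S$ and $n$. In particular it lies in $\Cat_n(S)$.
\end{construction}

\begin{observation}\label{samecrystal}
For $n=0$ this is the crystal of \cite{HHR2}, by Orlov's comparison. There one
inverts $\beta$ in $\IndCoh$ of the derived zero locus of $f$ in $U$. The compact
objects of that category are the $f$-complexes with cohomology supported on $S$.
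Their mapping complexes are $\Hom_R(P,P')[\beta]$, with differential
$[d_P,-]+\beta[h,-]$ (see \cite[\S3]{Pr}, \cite[\S2]{BRTV}). So folding becomes
fully faithful once $\beta$ is inverted. By Lemma \ref{generators} it is then an
$R[\beta^{\pm1}]$-linear equivalence onto $\cM(R,f)$. The crystal structure in
\cite{HHR2} is the action through $\QCoh(S_\dR)\to\QCoh(U)$. It agrees with ours
because $\QCoh(T)\otimes_{\QCoh(S_\dR)}\QCoh(U)\simeq\QCoh(U_T)$, by the
$1$-affineness of $S_\dR$ \cite[Thm.~2.6.3]{Ga2}.
\end{observation}

\subsection{Stabilizations}
Let $(U,f)$ and $(V,g)$ be charts on $S$, with rings $R,R'$ and Jacobian ideals
$I,I'$. Tangent spaces and differentials are taken relative to $\Delta^n$.

\begin{definition}
An \emph{embedding} over $\Delta^n$ is a $\Delta^n$-morphism $i\colon U_n\to V_n$
which is the identity on $S^\cl\times\Delta^n$ and satisfies $i^*g=f$. Embeddings
form a simplicial set $\Emb(U,V)$.
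\end{definition}

At a $\C$-point $x$, the map $\dd i$ preserves Hessians. Its kernel therefore
lies in the radical $T_xS^\cl$, on which $\dd i$ is injective. So $i$ is a closed
immersion of smooth formal schemes. Its ideal $J$ is contained in $I'$, and
$J/J^2$ is a direct summand of $i^*\Omega_{V_n}$.

\begin{definition}
A \emph{stabilization} over $\Delta^n$ is a tuple $(i,p,N,y,q)$, where
\begin{itemize}
\item $i$ is an embedding and $p\colon V_n\to U_n$ is a retraction of $i$ over
$\Delta^n$;
\item $N$ is a vector bundle on $V_n$, and $y\colon N^\vee\to J$ is a linear map
inducing an isomorphism $N^\vee/JN^\vee\cong J/J^2$;
\item $q\in\Sym^2N^\vee$ satisfies $g=p^*f+q(y)$, where $y$ is viewed as a
section of $N$.
\end{itemize}
With the isomorphisms of $N$ that preserve $y$ and $q$, stabilizations form a
simplicial groupoid $\Stab(U,V)$.
\end{definition}

By Nakayama's lemma, $y$ is a regular section with zero locus $U_n$. At a
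$\C$-point, $(\dd p,\dd y)$ identifies $T_xV$ with $T_xU\oplus N_x$, and
\begin{equation}\label{hessian}
\Hess g=\Hess f\oplus\Hess q .
\end{equation}
Both $\Hess g$ and $\Hess f$ have radical $T_xS^\cl$. Hence $q$ is automatically
non-degenerate.

\subsection{Spinor bundles and Kn\"orrer periodicity}

\begin{reminders}[{see \cite[Ch.~IV]{Knus}}]\label{spin}
Let $(N,q)$ be a non-degenerate quadratic bundle of even rank.
\begin{enumerate}
\item\label{cliff} Antisymmetrization identifies $\bigwedge N$ with the Clifford
algebra $\Cl(N)$. Let $\iota_y$ be contraction with $y$, normalized by
$\iota_yy=q(y)$. Left multiplication by $y$ is then $\iota_y+y\wedge{}$, and the
graded commutator $[y,-]$ is $2\iota_y$.
\item A \emph{spinor bundle} is a $\Z/2$-graded vector bundle $\Sigma$ with a
graded isomorphism $\Cl(N)\cong\End\Sigma$. Spinor bundles exist \'etale locally,
and any two differ by a graded line bundle. If $\Sigma$ and $\Sigma'$ are spinor
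bundles for $N$ and $N'$, then $\Sigma\otimes\Sigma'$ is one for $N\oplus N'$.
\item An \emph{orientation} of $N$ is a section of $\det N$ of norm $1$. Up to a
universal constant, the grading operator of $\Sigma$ is an orientation. It is
multiplicative, and it changes sign when $\Sigma$ is shifted.
\item The graph $L\subset N\oplus N$ of $\sqrt{-1}$ is a maximal isotropic
subbundle, and $\bigwedge L$ is a spinor bundle for $N\oplus N$. A \emph{spin
structure} on $N$ is a spinor bundle $\Sigma$ with a homogeneous isomorphism of
Clifford modules $\Sigma\otimes\Sigma\cong\bigwedge L$. In positive rank this is
the usual notion: the automorphism group of $N$ with these data is the kernel of
the spinor norm on the even Clifford group.
\item The spin structures inducing a given orientation form a $\mu_2$-gerbe
$\Spin(N)$. The tensor product gives coherently associative equivalences
$\Spin(N)\otimes\Spin(N')\simeq\Spin(N\oplus N')$.
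\end{enumerate}
\end{reminders}

\begin{proposition}[Kn\"orrer periodicity]\label{knorrer}
Let $(i,p,N,y,q)$ be a stabilization over $\Delta^n$, and let $\Sigma$ be a
spinor bundle for $N$. The dg-functor
\[
\Phi\colon\mf(R_n,f)\to\mf(R'_n,g),\qquad
(E,\delta)\mapsto(p^*E\otimes\Sigma,\ \delta\otimes1+1\otimes y)
\]
induces an equivalence of crystals $\MF(U,f)\simeq\MF(V,g)$ on
$S_\dR\times\Delta^n$.
\end{proposition}

\begin{proof}
We have $\Hom(\Phi E,\Phi E')=\Hom(E,E')\otimes_{R_n}(\End\Sigma,[y,-])$. By
\ref{spin}\ref{cliff}, the last factor is the Koszul complex of a regular section
cutting out $U_n$. So $p^*\colon R_n\to(\End\Sigma,[y,-])$ is a
quasi-isomorphism, and $\Phi$ is fully faithful.

Let $\mathcal F$ be a coherent sheaf on $S_\red\times\Delta^n$, resolved by an
$f$-complex $(P,d_P,h)$. Then
\[
\bigl(p^*P\otimes\textstyle\bigwedge N,\ d_P+\iota_y,\ h+y\wedge{}\bigr)
\]
is a $g$-complex which resolves $\mathcal F$ over $R_n'$. Since
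$\bigwedge N=\Cl(N)=\Sigma\otimes\Sigma^\vee$, its folding is
$\Phi(P,d_P+h)\otimes\Sigma^\vee$. This is a retract of a finite sum of shifts of
$\Phi(P,d_P+h)$. By Lemma \ref{generators}, $\Phi$ induces an equivalence
$\cM(R_n,f)\simeq\cM(R'_n,g)$.

Finally, $p$ is a morphism over $S_\dR\times\Delta^n$. It identifies $V_T$ with
the completion of $U_T\times_{\Spec R_n}\Spec R'_n$ along $J$. Quasi-coherent
sheaves on a completion are the sheaves with support \cite[Prop.~7.1.3]{GR}, and
$\cM(R'_n,g)$ is already supported on the zero locus of $J$. Hence
\[
\QCoh(U_T)\otimes_{R_n}\cM(R'_n,g)\simeq\QCoh(V_T)\otimes_{R'_n}\cM(R'_n,g).
\qedhere
\]
\end{proof}

\section{\texorpdfstring{$\MF$}{MF} as a map from the category of charts}
\label{seccharts}

\begin{construction}
Stabilizations $U\to V$ and $V\to W$ compose by the rule
\[
(i',p',N',y',q')\circ(i,p,N,y,q)
=(i'i,\ pp',\ p'^*N\oplus N',\ p'^*y\oplus y',\ p'^*q\oplus q').
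\]
This defines a $(2,1)$-category $\cE_n(S)$, whose objects are the charts on $S$
and whose groupoids of morphisms are $\Stab(U,V)_n$. We define $\cE_n^\SO(S)$ and
$\cE_n^\Spin(S)$ in the same way, but now $N$ has even rank and carries an
orientation, respectively a spin structure.

The objects do not depend on $n$, and realization commutes with finite products.
So $\cE(S)=\colim_n\cE_n(S)$ is an $\infty$-category with the same objects and
with mapping spaces $|\Stab(U,V)|$. The same holds for $\cE^\SO(S)$ and
$\cE^\Spin(S)$. All three are presheaves in $S$.
\end{construction}

\begin{proposition}\label{functor}
There is a morphism of stacks $\mathsf M\colon|\cE^\Spin|\to\Cat_X^{\A^1}$ which
sends each chart $(U,f)$ to the class of $\MF(U,f)$.
\end{proposition}

\begin{proof}
Consider the $(2,1)$-category of pairs consisting of a ring and a $2$-periodic
dg-category over it, with semilinear dg-functors and their strict natural
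isomorphisms. Send a chart to $(R_n,\mf(R_n,f))$ and a spin stabilization to
$(p^*,\Phi)$. This is a pseudofunctor on $\cE_n^\Spin(S)$, compatible with
pullback in $S$ and $n$. Its constraints are the canonical isomorphisms
\[
p'^*(p^*E\otimes\Sigma)\otimes\Sigma'\cong
(pp')^*E\otimes(p'^*\Sigma\otimes\Sigma').
\]
Now pass to dg-modules and tensor with $\QCoh(U_T)$, both of which are functorial
operations. By Proposition \ref{knorrer} every morphism goes to an equivalence,
and by Lemma \ref{basechange} so does every base change map. We obtain maps
$|\cE_n^\Spin(S)|\to\Cat_n(S)$, natural in $S$ and $n$. Take the colimit over $n$
and stackify.
\end{proof}

\section{Gluing matrix factorizations}\label{secgluing}

It remains to identify $|\cE^\Spin|$ with the stack of orientation data.

\subsection{Contractibility of the category of charts}
We first show that, up to isotopy, a stabilization is the same thing as an
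embedding.

\begin{proposition}\label{stabemb}
The map $|\Stab(U,V)|\to|\Emb(U,V)|$ is an equivalence.
\end{proposition}

\begin{proof}
Starting from an embedding $i$, we add the remaining data in three steps. Each
step satisfies the hypotheses of Lemma \ref{convex}.

\emph{The retraction $p$, subject to $g-p^*f\in J^2$.} Retractions correspond to
lifts of the coordinates of $U$ to $R'_n$. So one exists, say $p_0$, and the
others are $p_0+v$ with $v\in J^{\oplus d}$. Put $u=g-p_0^*f\in J$. By
\eqref{taylor}, the condition on $p_0+v$ is the linear equation
\[
\textstyle\sum_j(\partial_jf)\,v_j=u\quad\text{in }J/J^2 .
\]
The form $\dd u=\dd g-p_0^*\dd f$ vanishes along $S^\cl\times\Delta^n$. As
$J/J^2$ is a direct summand of $i^*\Omega_{V_n}$, the class of $u$ lies in
$I\cdot J/J^2$. The equation is therefore solvable, and its solutions form an
affine space.

\emph{The pair $(N,y)$.} One exists: take $N^\vee=p^*(J/J^2)$ and lift its
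projection onto $J/J^2$ to a map to $J$. Given two pairs, the linear maps
$N_1^\vee\to N_2^\vee$ over $J$ form an affine space, because $N_1^\vee$ is
projective and $y_2$ is surjective. Each of these maps is an isomorphism modulo
$J$, hence an isomorphism. This is case (b) of Lemma \ref{convex}.

\emph{The form $q$.} The equation $q(y)=g-p^*f$ is linear in $q$. It is solvable
because $\Sym^2N^\vee\to J^2$ is surjective.
\end{proof}

For a chart $(V,g)$, let $V^{(m)}$ be the chart
$(V\times\widehat\A^{2m},\,g+\sum_{j\le m}a_jb_j)$. There are evident
stabilizations $V^{(m)}\to V^{(m+1)}$.

\begin{proposition}\label{stable}
For any two charts $U$ and $V$ on $S$, the space $\colim_m|\Emb(U,V^{(m)})|$ is
contractible.
\end{proposition}

\begin{proof}
Let $B_m$ be the simplicial set whose $n$-simplices are the triples $(\phi,a,b)$,
where $\phi\colon U_n\to V$ extends the projection
$S^\cl\times\Delta^n\to S^\cl$ and $a,b\in I^{\oplus m}$. By
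\ref{charts}\ref{coord}, the $n$-simplices form an affine space. So $B_m$ is
contractible by Lemma \ref{convex}. The subset $\Emb(U,V^{(m)})\subset B_m$ is
defined by the equation $a\cdot b=f-\phi^*g$.

Put $c=(\partial_1f,\dots,\partial_df)$. Let $Z\subset\Emb(U,V^{(m+d)})$ consist
of the embeddings of the form $(\phi,(a,c),(b,b'))$. The fibre of $Z\to B_m$ over
$(\phi,a,b)$ is the set of $b'\in I^{\oplus d}$ such that
\[
c\cdot b'=f-\phi^*g-a\cdot b .
\]
The right-hand side lies in $I^2$ by Lemma \ref{Isquare}, and the entries of $c$
generate $I$. So this fibre is an affine space, and $Z$ is contractible by
Lemma \ref{convex}. In particular $\Emb(U,V^{(m+d)})$ is non-empty.

The formula $(\phi,(a,tc),(b,0))$ is a simplicial homotopy from the transition map
\[
\Emb(U,V^{(m)})\to\Emb(U,V^{(m+d)})
\]
to a map with values in $Z$. These transition maps are thus null-homotopic, and
the colimit is contractible.
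\end{proof}

\begin{theorem}\label{contractible}
Every non-empty full subcategory $\cE'\subset\cE(S)$ which is stable under
$V\mapsto V^{(1)}$ has a contractible classifying space.
\end{theorem}

\begin{proof}
Choose $V$ in $\cE'$, and consider the functor $\mathbb N\to\cE'$,
$m\mapsto V^{(m)}$. For $U$ in $\cE'$, the comma category
$\mathbb N\times_{\cE'}\cE'_{U/}$ has classifying space
$\colim_m|\Stab(U,V^{(m)})|$. This is contractible by Propositions \ref{stabemb}
and \ref{stable}. By Quillen's Theorem~A \cite[Thm.~4.1.3.1]{Lu}, we get
$|\cE'|\simeq|\mathbb N|\simeq*$.
\end{proof}

\subsection{Orientation data and spin structures}
Let $\sqrt{K_X}$ be the $\mu_2$-gerbe of square roots of $K_X$, and let $\beta_2$
be its class. A chart gives the section $(K_U,\kappa_U)$ of this gerbe.

For a stabilization of even rank, we have $K_V\cong K_U\otimes\det N^\vee$ on
$S_\red\times\Delta^n$. By \eqref{hessian} and \ref{charts}\ref{canonical}, the
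discriminant of $N$ carries $\kappa_U$ to $\kappa_V$. Indeed, it does so at every
$\C$-point of this reduced scheme. Orientations of $N$ therefore correspond to
isomorphisms of square roots $K_U\cong K_V$, compatibly with composition. Using
\ref{conv}\ref{gerbes}, we obtain a functor
\[
\nu\colon\cE^\SO\to\Z/2\times\sqrt{K_X},\qquad U\mapsto(\dim U,\,K_U).
\]

\begin{lemma}\label{SO}
The morphism $|\cE^\SO|\to\Z/2\times\sqrt{K_X}$ is an equivalence.
\end{lemma}

\begin{proof}
Fix a section $(r,K^{1/2})$ of the target over $S$. An object of the fibre of
$\nu$ is an \emph{oriented chart}: a chart of parity $r$ with an isomorphism of
square roots $K_U\cong K^{1/2}$. A stabilization between oriented charts has
exactly one compatible orientation. So the fibre is equivalent to a full
subcategory of $\cE(S)$, which is stable under $V\mapsto V^{(1)}$. It is locally
non-empty, since adding $z^2$ changes the parity of a chart and any two square
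roots are locally isomorphic. Apply Theorem \ref{contractible} and
\ref{conv}\ref{fibres}.
\end{proof}

By \ref{spin} and \ref{conv}\ref{gerbes}, sending an oriented stabilization to
the gerbe $\Spin(N)$ defines a functor $w_2\colon\cE^\SO\to K(\Z/2,3)$. Here
$K(\Z/2,3)$ is the classifying stack of the group of $\mu_2$-gerbes.

\begin{definition}\label{deforientation}
The stack $\Or_X$ of \emph{orientation data} is the fibre of
\[
\Z/2\times\sqrt{K_X}\simeq|\cE^\SO|\xrightarrow{\ w_2\ }K(\Z/2,3).
\]
Thus a global section $(r,K^{1/2})$ of $\Z/2\times\sqrt{K_X}$ determines a class
$\beta_3\in H^3(X,\Z/2)$. An orientation datum is a triple $(r,K^{1/2},\sigma)$,
where $\sigma$ trivializes $\beta_3$. We call $\sigma$ a \emph{spinorial theory}.
Concretely, it assigns a $\mu_2$-gerbe $\sigma(U)$ to each oriented chart, with
coherent equivalences
\[
\sigma(V)\simeq\sigma(U)\otimes\Spin(N)
\]
for all stabilizations $U\to V$. The \emph{canonical} datum $\tau_U^\can$ of a
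chart $U$ is $(\dim U,K_U,\sigma)$, with $\sigma$ normalized by a trivialization
of $\sigma(U)$.
\end{definition}

\begin{proposition}\label{Or}
There is an equivalence $|\cE^\Spin|\simeq\Or_X$ which sends each chart $U$ to
$\tau_U^\can$.
\end{proposition}

\begin{proof}
By \ref{conv}\ref{fibres}, $\Or_X$ is the classifying stack of the fibre of the
functor $w_2$. The objects of this fibre are pairs $(U,\mathcal G)$ of a chart
and a $\mu_2$-gerbe. Its morphisms are oriented stabilizations together with an
equivalence $\mathcal G\otimes\Spin(N)\simeq\mathcal G'$. The full subcategory on
the pairs in which $\mathcal G$ is the trivial gerbe is $\cE^\Spin$. Gerbes are
locally trivial, so its inclusion is an equivalence on stalks.
\end{proof}

\subsection{Comparison of orientation data and the main theorem}

\begin{reminders}[{\cite[\S5]{HHR2}}]\label{theirs}
The formal definition of orientation data in \cite{HHR2} is as follows. Darboux
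charts, with $\Delta^n$-families of isomorphisms, form a stack $D_n$. Locally
trivial flat quadratic bundles form in the same way a commutative monoid stack
$Q_n$, which acts on $D_n$. To a bundle $N$ one attaches the invertible crystal
$\MF(N,q)$, together with the trivialization of its square given by the graph of
$\sqrt{-1}$. This defines an epimorphism $Q_n\to C_n$ onto a commutative group
stack, the Clifford stack.

Write $D,Q,C$ for the realizations. An orientation datum is a null-homotopy of
the composite $*\to D/Q\to BQ\to BC$, whose first arrow is supplied by
\cite{HHR1}. It thus gives a section of the fibre $(D\times C)/Q$ of $D/Q\to BC$.
The canonical datum of a Darboux chart $U$ gives the section $(U,1)$.
\end{reminders}

\begin{proposition}\label{comparison}
There is a morphism $(D\times C)/Q\to\Or_X$ which sends $(U,1)$ to $\tau^\can_U$.
\end{proposition}

\begin{proof}
Let $F_n$ be the fibre of $Q_n\to C_n$. Since $C_n$ is a group and $Q_n\to C_n$
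is an epimorphism, every local section of $Q_n$ locally has a complement whose
sum with it lifts to $F_n$. So the monoid $Q_n/F_n$ is a group. It maps onto
$C_n$ with fibre $F_n/F_n=*$, whence $Q_n/F_n\simeq C_n$. Consequently
\[
(D_n\times C_n)/Q_n\simeq D_n/F_n .
\]

A section of $F_n$ is a flat quadratic bundle $N$ with a trivialization of
$\MF(N,q)$ which is compatible with the given trivialization of the square.
Restrict it to $S_\red\times\Delta^n$. There $\MF(N,q)$ is the category of
$2$-periodic $\Cl(N)$-modules; since $N$ is locally constant, this is the
equivariant form of the statement over a point (\cite{BEH},
\cite[Thm.~9.3.4]{Pr}). So $N$ has even rank, and the trivializing module is
locally a spinor bundle tensored with an invertible $2$-periodic complex. Over a
henselian local ring such a complex has a minimal model, necessarily of rank one.
The cohomology $\Sigma$ of the trivializing module is therefore a spinor bundle.
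Compatibility with the square gives $\Sigma\otimes\Sigma\cong\bigwedge L$. We
obtain a spin structure on $N$, which is multiplicative in $N$ by the K\"unneth
formula. By \ref{conv}\ref{gerbes} it extends uniquely to formal thickenings.

Now $D_n/F_n$ is the classifying stack of the action category. A morphism
$U\to V$ in that category is a section $N$ of $F_n$ with an isomorphism between
$V_n$ and the formal total space of $N$ over $U_n$, with its function $f+q$. The
zero section, the projection and the tautological section make this a spin
stabilization. This assignment respects composition and is natural in $n$. It
gives $(D\times C)/Q\to|\cE^\Spin|$, and we conclude by Proposition \ref{Or}.
\end{proof}

\begin{theorem}\label{main}
Let $X$ be a $(-1)$-shifted symplectic derived Deligne--Mumford stack. There is a
canonical morphism $\Or_X\to\Cat_X^{\A^1}$ which sends $\tau_U^\can$ to the class
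$[\MF(U,f)]$.

In particular, let $\tau_X$ be an orientation datum, in the sense of either
Definition \ref{deforientation} or \cite{HHR2}. Then $\tau_X$ determines a global
section $\mathsf M_X$ of $\Cat_X^{\A^1}$ such that
\[
\mathsf M_X(S)\simeq[\MF(U,f)]
\]
for every Darboux chart $S\simeq\dCrit(U,f)$ with $\tau_X|_S\simeq\tau_U^\can$.
\end{theorem}

\begin{remarks}\leavevmode
\begin{enumerate}
\item By \cite[\S5.2--5.3]{HHR2}, the fibre of $(D\times C)/Q$ over a pair
$(r,K^{1/2})$ is a torsor under $K(\Z/2,2)$. This group acts through the spin
structures on the zero bundle, and the morphism of Proposition \ref{comparison}
respects the action. That morphism is thus an equivalence on such fibres, and our
$\beta_3$ is the class of \cite{HHR2}. The proof does not use this remark.
\item The derived structure of $X$ entered our construction only through
Reminders \ref{charts} and Lemma \ref{Isquare}. Both hold for the completed
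critical charts of an algebraic d-critical locus \cite[\S2]{Jo}. So the gluing
exists for d-critical loci as well. Moreover $\beta_3$ and $\mathsf M_X$ depend
only on the d-critical structure and on the chosen data.
\end{enumerate}
\end{remarks}

\begin{proof}[Proof of Theorem \ref{main}]
Propositions \ref{Or} and \ref{functor} give
\[
\Or_X\simeq|\cE^\Spin|\xrightarrow{\ \mathsf M\ }\Cat_X^{\A^1},
\qquad\tau_U^\can\longmapsto U\longmapsto[\MF(U,f)].
\]
By Observation \ref{samecrystal}, $\MF(U,f)$ is the crystal considered in
\cite{HHR2}. If $\tau_X$ is given in the sense of \cite{HHR2}, replace it by its
image under Proposition \ref{comparison}, which preserves canonical data. Put
$\mathsf M_X=\mathsf M(\tau_X)$. An equivalence $\tau_X|_S\simeq\tau_U^\can$ then
gives $\mathsf M_X(S)\simeq\mathsf M(U)=[\MF(U,f)]$.
\end{proof}

\begin{thebibliography}{BBDJS}

\bibitem[Bh]{Bh} B.~Bhatt, \emph{Completions and derived de Rham cohomology},
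arXiv:1207.6193.

\bibitem[BRTV]{BRTV} A.~Blanc, M.~Robalo, B.~To\"en, G.~Vezzosi, \emph{Motivic
realizations of singularity categories and vanishing cycles}, J. \'Ec. polytech.
Math. 5 (2018).

\bibitem[BBDJS]{BBDJS} C.~Brav, V.~Bussi, D.~Dupont, D.~Joyce, B.~Szendr\H oi,
\emph{Symmetries and stabilization for sheaves of vanishing cycles}, J. Singul.
11 (2015).

\bibitem[BBJ]{BBJ} C.~Brav, V.~Bussi, D.~Joyce, \emph{A Darboux theorem for
derived schemes with shifted symplectic structure}, J. Amer. Math. Soc. 32 (2019).

\bibitem[BEH]{BEH} R.-O.~Buchweitz, D.~Eisenbud, J.~Herzog,
\emph{Cohen--Macaulay modules on quadrics}, in Lecture Notes in Math. 1273,
Springer, 1987.

\bibitem[BJM]{BJM} V.~Bussi, D.~Joyce, S.~Meinhardt, \emph{On motivic vanishing
cycles of critical loci}, J. Algebraic Geom. 28 (2019).

\bibitem[De]{De} P.~Descombes, \emph{Hyperbolic localization in
Donaldson--Thomas theory}, arXiv:2506.22400.

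\bibitem[Dy]{Dy} T.~Dyckerhoff, \emph{Compact generators in categories of matrix
factorizations}, Duke Math. J. 159 (2011).

\bibitem[Ga1]{Ga1} D.~Gaitsgory, \emph{Ind-coherent sheaves}, Mosc. Math. J. 13
(2013).

\bibitem[Ga2]{Ga2} D.~Gaitsgory, \emph{Sheaves of categories and the notion of
1-affineness}, in Contemp. Math. 643, 2015.

\bibitem[GR]{GR} D.~Gaitsgory, N.~Rozenblyum, \emph{DG indschemes}, in Contemp.
Math. 610, 2014.

\bibitem[HHR1]{HHR1} B.~Hennion, J.~Holstein, M.~Robalo, \emph{Gluing invariants
of Donaldson--Thomas type, Part I: the Darboux stack}, arXiv:2407.08471.

\bibitem[HHR2]{HHR2} B.~Hennion, J.~Holstein, M.~Robalo, \emph{Gluing invariants
of Donaldson--Thomas type, Part II: matrix factorizations}, arXiv:2503.15198.

\bibitem[Jo]{Jo} D.~Joyce, \emph{A classical model for derived critical loci},
J. Differential Geom. 101 (2015).

\bibitem[KKPS]{KKPS} A.~Khan, T.~Kinjo, H.~Park, P.~Safronov, \emph{Perverse
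pullbacks}, arXiv:2510.16563.

\bibitem[Kn]{Kn} H.~Kn\"orrer, \emph{Cohen--Macaulay modules on hypersurface
singularities I}, Invent. Math. 88 (1987).

\bibitem[Knus]{Knus} M.-A.~Knus, \emph{Quadratic and Hermitian forms over rings},
Springer, 1991.

\bibitem[Lu]{Lu} J.~Lurie, \emph{Higher topos theory}, Ann. of Math. Stud. 170,
2009.

\bibitem[Or]{Or} D.~Orlov, \emph{Triangulated categories of singularities and
D-branes in Landau--Ginzburg models}, Proc. Steklov Inst. Math. 246 (2004).

\bibitem[Pr]{Pr} A.~Preygel, \emph{Thom--Sebastiani and duality for matrix
factorizations}, arXiv:1101.5834.

\bibitem[Te]{Te} C.~Teleman, \emph{Matrix factorisation of Morse--Bott
functions}, arXiv:1611.07057.

\end{thebibliography}
\end{document}
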